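# The implicit Lax–Oleinik formula without Lipschitz dependence on the unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ni, Wang and Yan proved the implicit Lax–Oleinik formula for continuous, convex, coercive Hamiltonians $H(x,u,p)$ that are Lipschitz in $u$, uniformly in $p$. We replace the Lipschitz hypothesis by a one-sided comparability condition on the Lagrangian. It involves no modulus of continuity and allows time dependence. Under this condition the formula characterizes continuous viscosity solutions. A continuous solution exists if $H$ is superlinear. For coercive $H$, existence and uniqueness hold under a one-sided Osgood condition. Counterexamples show that the Osgood condition is the exact threshold and that neither part of the comparability condition can be omitted.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold. Consider
$$u_t+H(t,x,u,Du)=0\ \text{ in } M\times(0,T),\qquad u(\cdot,0)=\varphi, \tag{CP}$$
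and let $L(t,x,u,v)=\sup_p\{p\cdot v-H(t,x,u,p)\}\in(-\infty,\infty]$. The *implicit Lax–Oleinik formula* is
$$u(x,t)=\inf_{\gamma(t)=x}\Big\{\varphi(\gamma(0))+\int_0^tL\big(s,\gamma(s),u(\gamma(s),s),\dot\gamma(s)\big)\,ds\Big\}, \tag{F}$$
where $\gamma$ ranges over absolutely continuous (AC) curves.

### 1.1 Known results

For smooth autonomous Tonelli Hamiltonians, Wang, Wang and Yan [WWY] proved (F) under the hypothesis
$$|H(x,a,p)-H(x,b,p)|\le\lambda|a-b|\quad\text{for all }x,p,a,b. \tag{LIP}$$
For merely continuous Hamiltonians, the best results on (F) that I know are the following. Both assume that $H$ is autonomous, convex and coercive, and satisfies (LIP).

* Ni, Wang and Yan [NWY, Theorem 1] proved that (F) defines a semigroup on $C(M)$, gives the unique continuous viscosity solution, and preserves Lipschitz continuity.
* Ishii, Wang, Wang and Yan [IWWY] extended existence, uniqueness and (F) to lower semicontinuous (lsc) data, using Barron–Jensen solutions [BJ].

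Condition (LIP) is restrictive. It excludes $a(u)|p|^2$ for every nonconstant $a$.

There are related results in other settings, which I do not claim to contain. Cannarsa, Cheng, Jin, Wang and Yan [CCJWY] treat time-dependent, strictly convex $C^1$ Lagrangians with bounded $L_u$. The preprint [WY] drops (LIP) for $C^2$ Tonelli Hamiltonians, assuming completeness of the contact flow and a growth condition as $u\to\infty$. Plaskacz and Quincampoix [PQ] and Misztela [M1] represent solutions on $\mathbb R^n$ by value functions of Mayer type. The regularity results of [M1] rest on the Loewen–Rockafellar necessary conditions.

### 1.2 Hypotheses

Throughout, $H$ is defined for $t\ge0$, is **continuous and convex in $p$**, and satisfies
$$|H(t,x,u,0)|\le\kappa(1+|u|). \tag{G}$$
Condition (G) prevents blow-up and follows from (LIP). We call $H$ *coercive* if $H\to\infty$ as $|p|\to\infty$, and *superlinear* if $H/|p|\to\infty$. Both limits are uniform in $x$ and in bounded $(t,u)$.

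A *modulus* is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. It is *Osgood* if $\int_0^1dr/\omega(r)=\infty$.

The following conditions are imposed only where stated. Each is required for every $R>0$, all
$$0\le s\le t\le R,\qquad -R\le a\le b\le R,$$
and all $(x,v)$ for which $\ell:=L(t,x,a,v)$ is finite.

* **(R1)** $L(s,x,b,v)\le\beta_R(1+|\ell|)$ for a constant $\beta_R$.
* **(R2)** $\limsup L(s,x,b,v)\le\ell$ as $(s,b)\to(t,a)$ with $s\le t$ and $b\ge a$. No uniformity is required.
* **(O)** $L(t,x,b,v)\le\ell+\omega_R(b-a)(1+|\ell|)$ for an Osgood modulus $\omega_R$.
* **(RL)** $L(s,x,b,v)\le\ell+\lambda_R(t-s+b-a)(1+|\ell|)$ for a constant $\lambda_R$.

We write **(R)** for (R1) and (R2) together. The *two-sided* versions drop the restrictions $s\le t$ and $a\le b$, with $|b-a|$ in (O).

For autonomous $H$ we have (LIP) $\Rightarrow$ (RL) $\Rightarrow$ (O) $\Rightarrow$ (R). In general, (RL) implies (R) and (O). For superlinear $H$ the Lagrangian is continuous, so (R2) is automatic.

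Here are examples, always subject to (G).

1. Suppose $C^{-1}|p|^\alpha-C\le H\le C|p|^\alpha+C$ with $\alpha>1$, locally uniformly in $(t,u)$. Then $1+|L|$ is comparable to $1+|v|^{\alpha/(\alpha-1)}$. So (R) holds with **no regularity beyond continuity**.
2. Suppose in addition that $H(t,x,a,p)-H(t,x,b,p)\le\omega(b-a)(1+|p|^\alpha)$ for $a\le b$. Then the inequality in (O) holds with a multiple of $\omega$, because a maximizer $p$ for $L(t,x,b,v)$ satisfies $|p|^\alpha\le C(1+|\ell|)$.
3. Let $H=aH_0(x,p/a)+W$, where $H_0$ is continuous, convex and coercive, and $a>0$ and $W$ are arbitrary continuous functions of $(t,x,u)$. Then $L=aL_0-W$, so two-sided (R) holds.
4. If $H$ is autonomous and $H+\lambda u$ is nondecreasing in $u$, then (RL) holds.

### 1.3 Results

A *subsolution* is a locally bounded, upper semicontinuous (usc) viscosity subsolution on $M\times[0,T)$. A *supersolution* is an lsc viscosity supersolution with values in $(-\infty,\infty]$. A *solution* is both, and hence is continuous. Test functions are $C^1$.

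For an AC curve $\gamma$, put $L_\gamma(r,a)=L(r,\gamma(r),a,\dot\gamma(r))$. A pair $(\gamma,z)$, with $z$ bounded and Borel, is *admissible* on a compact interval if
$$z(t)-z(s)\ge\int_s^tL_\gamma(r,z(r))\,dr\qquad\text{for all }s\le t.$$
Upward jumps of $z$ are allowed. For lsc $\varphi:M\to(-\infty,\infty]$ define
$$V(x,t)=\inf\{z(t):(\gamma,z)\text{ admissible on }[0,t],\ \gamma(t)=x,\ z(0)\ge\varphi(\gamma(0))\}.$$
Starting at time $s$ instead of $0$ defines operators $\mathcal T_{s,t}$, with $V(\cdot,t)=\mathcal T_{0,t}\varphi$.

The first theorem needs neither coercivity nor any of the four conditions above.

**Theorem 1.** *The function $V$ is lsc, and the infimum is attained when finite. It is the smallest supersolution with initial value at least $\varphi$, and $\mathcal T_{s,t}\mathcal T_{r,s}=\mathcal T_{r,t}$. If $\varphi\in C(M)$, then $V$ is locally bounded, and its usc envelope $V^*$ is a subsolution with $V^*(\cdot,0)=\varphi$.*

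**Theorem 2 (main theorem).** *In (i)–(iv), let $\varphi\in C(M)$.*

**(i) Representation.** *Every continuous function satisfying (F) solves (CP). Conversely, if $H$ is coercive and satisfies (R), then every solution of (CP) satisfies (F), and the infimum is attained. For solutions that are locally Lipschitz on $M\times(0,T)$, neither coercivity nor (R) is needed.*

**(ii) Existence.** *If $H$ is superlinear and satisfies (R), then $V$ is continuous. Thus it is the smallest solution of (CP), and it satisfies (F).*

**(iii) Existence and uniqueness.** *Let $H$ be coercive and satisfy (R) and (O). A subsolution that lies below a supersolution at $t=0$ stays below it. The function $V$ is the unique solution of (CP) and the unique continuous function satisfying (F).*

**(iv) Regularity.** *Let $H$ be coercive and satisfy (RL). If $\varphi$ is Lipschitz, then $V$ is locally Lipschitz on $M\times[0,\infty)$. If $H$ is superlinear, then $V$ is locally Lipschitz on $M\times(0,\infty)$ for every $\varphi\in C(M)$.*

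**(v) Semicontinuous data.** *Let $H$ be coercive and satisfy two-sided (R) and (O). For every lsc $\varphi:M\to(-\infty,\infty]$, the function $V$ is the unique Barron–Jensen solution of (CP). Where $V$ is finite, (F) holds as a minimum over the curves along which $V$ is bounded.*

For autonomous $H$, parts (ii) and (iii) each give a semigroup on $C(M)$. Under (LIP), parts (iii) and (iv) give [NWY, Theorem 1], and part (v) gives the existence, uniqueness and representation results of [IWWY].

**Theorem 3 (sharpness).** *In the following examples, $M$ is a circle and $H$ is autonomous.*

**(a)** *Let $\omega$ be a concave modulus. Then $H=|p|-\omega(u^+)$ satisfies (R), and it satisfies the inequality in (O) with $\omega_R=\omega$. Take $\varphi=\sin$.*

* *If $\omega$ is not Osgood, then (CP) has no solution for any $T>0$.*
* *If $\omega(r)/r$ is unbounded, then (CP) has no locally Lipschitz solution.*

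*If $\omega$ is not Osgood, then $H=p^2-\omega(u^+)$ has more than one solution with $\varphi=0$.*

**(b)** *Theorem 2(i) is false if either (R1) or (R2) is omitted, even for locally Lipschitz $H$.*

**(c)** *For every $q>2$ there are a smooth $\varphi$ and a Hamiltonian with*
$$p^2-C\le H\le C(1+|p|^q),\qquad |H(x,a,p)-H(x,b,p)|\le C|a-b|(1+|p|^q),$$
*such that (CP) has no solution for $T>1$.*

For $q=2$ the bounds in (c) imply (RL), by example 2, so that threshold is exact. I do not claim that (R) is necessary for each individual Hamiltonian.

**Methods.** The use of viability theory follows Frankowska [Fr], Dal Maso and Frankowska [DF], and [PQ]. Theorem 1 is a version of their minimality results. Regularization in time for coercive equations is used in [IWWY]. Reparametrization of minimizers is classical; see [AAB, CCJWY]. The main additional point is Lemma 7. The regularized subsolution need not satisfy the equation with a small error. We control the error only along one curve at a time, by Fatou's lemma, and this requires no modulus.

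## 2. Admissible pairs and the proof of Theorem 1

Nothing in Theorems 1 and 2 depends on the metric. We therefore embed $M$ in $\mathbb R^N$ and use the induced metric. For $P\in\mathbb R^N$, $H(t,x,u,P)$ denotes the value at $P|_{T_xM}$.

Given a bound $R$ for $t$ and $|u|$, let $c_A$ be the maximum of $|H|$ over this range and $|P|\le A$. In this range, $L\ge A|v|-c_A$.

Let $\mathcal U$ be the class of functions on a compact interval that are the sum of an AC function and a nonincreasing function. Equivalently, $f(t)-f(s)\le\int_s^tg$ for some $g\in L^1$ and all $s\le t$. We use the following elementary facts.

* If $f\in\mathcal U$, then $f(t)-f(s)\le\int_s^tf'$.
* If $f\in\mathcal U$ and $\Phi$ is nondecreasing and Lipschitz, then $\Phi\circ f\in\mathcal U$. Also $(f^+)'=1_{\{f>0\}}f'$ a.e.
* A pair is admissible exactly when $\gamma$ is AC, $-z\in\mathcal U$, and $z'\ge L_\gamma(r,z)$ a.e.

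**Lemma 4.** *Let $\gamma$ be a Borel curve and $z$ a bounded Borel function. Then $(\gamma,z)$ is admissible if and only if*
$$z(t)-z(s)\ge P\cdot(\gamma(t)-\gamma(s))-\int_s^tH(r,\gamma,z,P)\,dr \tag{1}$$
*for all $P\in\mathbb R^N$ and $s\le t$. In that case, for every $A\ge0$,*
$$A|\gamma(t)-\gamma(s)|\le z(t)-z(s)+c_A(t-s). \tag{2}$$

*Proof.* Admissibility gives (1) by the definition of $L$. Choosing the direction of $P$ in (1) gives (2).

Conversely, assume (1). By (2) with $A=0$, the function $z(r)+c_0r$ is nondecreasing. Hence, for disjoint intervals $(s_i,t_i)$,
$$\sum_i|\gamma(t_i)-\gamma(s_i)|\le\frac{2R+c_0R}{A}+\frac{c_A}{A}\sum_i(t_i-s_i).$$
Since $A$ is arbitrary, $\gamma$ is AC. Differentiating (1) for rational $P$ and taking the supremum gives $z'\ge L_\gamma(r,z)$ a.e. ∎

Put $G(a)=\operatorname{sign}(a)\log(1+|a|)$.

**Lemma 5.** *Along an admissible pair, $G(z(r))+\kappa r$ is nondecreasing. In particular, a lower bound for $z(0)$ and upper bounds for $z(t)$ and $t$ give a bound for $|z|$ on $[0,t]$.*

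*Proof.* We have $-G(z)=G(-z)\in\mathcal U$, and $z'\ge-H(r,\gamma,z,0)\ge-\kappa(1+|z|)$ a.e. ∎

We use the viability theorem in the following form [CLSW, Chapter 4, §2]. A vector $n$ is a *proximal normal* to $\mathcal S$ at $X$ if, for some $c$, we have $n\cdot(Y-X)\le c|Y-X|^2$ for all $Y\in\mathcal S$.

> Let $\mathcal S\subset\mathbb R^d$ be compact. Let $F:\mathcal S\rightrightarrows\mathbb R^d$ have compact graph and nonempty convex values. Suppose that for every $X\in\mathcal S$ and every proximal normal $n$ at $X$, some $f\in F(X)$ satisfies $n\cdot f\ge0$. Then from every point of $\mathcal S$ there starts a Lipschitz curve $X:[0,\infty)\to\mathcal S$ with $-X'\in F(X)$ a.e.

(To obtain a map on all of $\mathbb R^d$, as in [CLSW], take the convex hull of the values of $F$ at the nearest points of $\mathcal S$.)

**Lemma 6.** *Let $U$ be a supersolution with $U(x_0,t_0)<\infty$. There is an admissible pair on $[0,t_0]$ with*
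$$\gamma(t_0)=x_0,\qquad z(t_0)=U(x_0,t_0),\qquad z(0)\ge U(\gamma(0),0).$$

*Proof.* We may assume $t_0>0$. Fix $T'\in(t_0,T)$. Choose $R>T'$ so that $U>-R$ on $M\times[0,T']$ and $G(R)>G(U(x_0,t_0))+\kappa t_0$. Put $K=c_0+1$ and
$$\mathcal S=\{(x,t,z):x\in M,\ 0\le t\le T',\ U(x,t)\le z\le R\},$$
$$F(x,t,z)=\{(\xi,\tau,\zeta):\tau\ge0,\ \zeta+K\tau=1,\ \zeta\ge P\cdot\xi-\tau H(t,x,z,P)\ \ \forall P\in\mathbb R^N\}.$$
The values of $F$ are convex and contain $(0,0,1)$. Taking $P=0$ gives $\tau\le1$, and taking $|P|=1$ gives $|\xi|\le1+c_1$. So the graph of $F$ is compact.

Let $\mathcal B$ be the part of $\mathcal S$ where $t\in\{0,T'\}$ or $z=R$. On $\mathcal B$, replace $F$ by the convex hull of $F\cup\{0\}$. The graph stays compact, and the viability condition is trivial on $\mathcal B$.

Let $n=(P,e,-q)$ be a proximal normal at $(x,t,z)\notin\mathcal B$. Then $q\ge0$. If $q=0$, take $f=(0,0,1)$.

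If $q>0$, normalize to $q=1$. Then $z=U(x,t)$, and $(P,e)$ is the gradient of a smooth function touching $U$ from below at $(x,t)$. Hence $e+H(t,x,z,P)\ge0$. Choose $v\in T_xM$ in the subdifferential of $H(t,x,z,\cdot)$ at $P$, and let
$$\ell=P\cdot v-H(t,x,z,P)=L(t,x,z,v)\ge-c_0.$$
Then $f=(v,1,\ell)/(\ell+K)$ belongs to $F$, and $n\cdot f=(e+H)/(\ell+K)\ge0$.

We obtain a curve $(x(\sigma),t(\sigma),Z(\sigma))$ in $\mathcal S$ starting at $(x_0,t_0,U(x_0,t_0))$. Until it meets $\mathcal B$, the quantity $Z+Kt$ decreases at unit rate. So it meets $\mathcal B$ at a first finite parameter $\sigma_*$. On $[0,\sigma_*]$, both $t$ and $G(Z)+\kappa t$ are nonincreasing, the latter by (G). The choice of $R$ therefore forces $t(\sigma_*)=0$.

For $r\in[0,t_0]$ put
$$\sigma(r)=\min\{\sigma:t(\sigma)=r\},\qquad\gamma(r)=x(\sigma(r)),\qquad z(r)=Z(\sigma(r)).$$
For $s<r$, integrate $\zeta\ge P\cdot\xi-\tau H$ over $[\sigma(r),\sigma(s)]$. The measure $\tau\,d\sigma=-dt(\sigma)$ is the image of Lebesgue measure under $\sigma(\cdot)$. So the integrated inequality is (1), and Lemma 4 shows that the pair is admissible. The endpoint conditions hold by construction. ∎

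**Proof of Theorem 1.**

*Lower semicontinuity and attainment.* By Lemma 5, $V$ is locally bounded below. Let $(\gamma_n,z_n)$ be competitors for $V(x_n,t_n)$, with $(x_n,t_n)\to(x,t)$ and $z_n(t_n)\to c\in\mathbb R$. By Lemma 5, the $z_n$ are uniformly bounded.

Extend the pairs by constants to $[0,t+1]$. They satisfy (2), and they satisfy (1) with $H$ replaced by $1_{[0,t_n]}H$. By the Arzelà–Ascoli and Helly theorems, along a subsequence $\gamma_n\to\gamma$ uniformly and $z_n\to z$ everywhere. By dominated convergence, the limit satisfies (1) with $1_{[0,t]}H$.

Thus the limit is admissible on $[0,t]$. Applying (1) on $[t,t+1]$ gives $\gamma(t)=\gamma(t+1)=x$ and $z(t)\le z(t+1)=c$. Finally, $z(0)\ge\varphi(\gamma(0))$ because $\varphi$ is lsc. This proves both claims.

The composition law follows by restricting and concatenating admissible pairs.

*Supersolution property.* Let $\psi$ touch $V$ from below at $(x,t)$, with $t>0$, and let $(\gamma,z)$ be optimal. Replacing $z(t)$ by $z(t-)\le z(t)$ preserves admissibility, so $z(t-)=z(t)$. For $s<t$ near $t$, we have $\psi(\gamma(s),s)\le V(\gamma(s),s)\le z(s)$. Therefore
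$$\int_s^t(\psi_t+D\psi\cdot\dot\gamma)\,dr\ge z(t)-z(s)\ge\int_s^t\big(D\psi\cdot\dot\gamma-H(r,\gamma,z,D\psi)\big)dr.$$
Cancel the common term, divide by $t-s$, and let $s\uparrow t$. This gives $\psi_t+H\ge0$ at $(x,t)$. Minimality follows from Lemma 6.

*Continuous data.* The solution of $y'=\kappa(1+|y|)$, $y(0)=\max\varphi$, is a supersolution. Hence $V$ is locally bounded. If $\psi>\varphi$ is smooth and $K$ is large, then $\psi+Kt$ is a supersolution for a short time. Hence $V^*(\cdot,0)=\varphi$.

It remains to apply Perron's argument [I]. Suppose that $V^*-\psi$ has a strict local maximum $0$ at $(x_0,t_0)$, with $t_0>0$, and that $\psi_t+H(t,x,\psi,D\psi)>0$ there. Choose a small ball about this point, and then a small $\varepsilon>0$. The function $\psi-\varepsilon$ is a classical supersolution in the ball and exceeds $V$ near its boundary. Replacing $V$ by $\min(V,\psi-\varepsilon)$ in the ball gives a supersolution with the same initial value. By minimality, $V\le\psi-\varepsilon$ in the ball. This contradicts $V^*(x_0,t_0)=\psi(x_0,t_0)$. ∎

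## 3. Representation and uniqueness

We use two standard facts.

**Chain rule.** Let $f$ be locally Lipschitz, and suppose a curve $c$ and $f\circ c$ are both differentiable at $r$. Then $(f\circ c)'(r)\le\xi\cdot c'(r)$ for some limit $\xi$ of gradients of $f$ at points tending to $c(r)$. This follows from the gradient formula for Clarke's generalized gradient [CLSW, Chapter 2, §8].

**Osgood's lemma.** Let $d\ge0$ be bounded and measurable, let $0\le\mu\in L^1$, and let $\omega$ be an Osgood modulus. If $d(t)\le\int_0^t\mu\,\omega(d)$ for all $t$, then $d\equiv0$. Indeed, $D=\varepsilon+\int_0^t\mu\,\omega(d)$ satisfies $\int_\varepsilon^{D(t)}dr/\omega(r)\le\int_0^t\mu$, and we let $\varepsilon\to0$.

**Lemma 7.** *Let $H$ be coercive and $u$ a subsolution. Let $0<t_1<t_2<T'<T$, and let $|u|\le R$ on $M\times[0,T']$, with $R\ge T'$. Let $\gamma$ be AC on $[t_1,t_2]$, and put $w(r)=u(\gamma(r),r)$.*

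*There are AC functions $w_k\downarrow w$ such that, for a.e. $r$, there are $s_k\le r$ and $b_k\in[w_k(r),R]$ with*
$$(s_k,b_k)\to(r,w(r)),\qquad w_k'(r)\le L(s_k,\gamma(r),b_k,\dot\gamma(r)). \tag{3}$$

*Proof.* For large integers $k$, define
$$u_k(x,t)=\max_{0\le s\le T'}\{u(x,s)-k|t-s|\}.$$
These functions are usc, are $k$-Lipschitz in $t$, and decrease to $u$. Every maximizer satisfies $|t-s|\le2R/k$.

Let $\psi$ touch $u_k$ from above at $(x,t)$, where $2R/k<t<T'-2R/k$, and let $s$ be a maximizer. Then $(y,r)\mapsto\psi(y,r+t-s)+k|t-s|$ touches $u$ from above at $(x,s)$. Hence
$$\psi_t(x,t)+H\big(s,x,u(x,s),D\psi(x,t)\big)\le0. \tag{4}$$
If $s>t$, then $\psi_t(x,t)=k$. This contradicts (4) for large $k$, because $H$ is bounded below on the relevant range. So $s\le t$.

Since $|\psi_t|\le k$, inequality (4) and coercivity bound $|D\psi|$ in terms of $k$. A bounded usc function whose upper test functions have uniformly bounded gradients is locally Lipschitz. Thus $w_k(r)=u_k(\gamma(r),r)$ is AC on $[t_1,t_2]$.

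Fix $r$ where $\gamma$ and all the $w_k$ are differentiable. By the chain rule, $w_k'(r)\le e+p\cdot\dot\gamma(r)$, where $(p,e)$ is a limit of gradients of $u_k$ at points $(x^j,t^j)\to(\gamma(r),r)$. Apply (4) at these points, with maximizers $s^j$. Pass to a subsequence along which $s^j\to s_k$ and $u(x^j,s^j)\to b_k$. We obtain
$$e+H(s_k,\gamma(r),b_k,p)\le0,\qquad r-2R/k\le s_k\le r,\qquad w_k(r)\le b_k\le u(\gamma(r),s_k).$$
The first inequality gives the bound in (3). The others, together with the upper semicontinuity of $u$, give the convergence. ∎

**Proposition 8.** *Let $H$ be coercive and satisfy (R). Let $u$ be a subsolution, $\gamma$ an AC curve, and $w(r)=u(\gamma(r),r)$. Then*
$$w(t_2)-w(t_1)\le\int_{t_1}^{t_2}L_\gamma(r,w(r))\,dr,\qquad0\le t_1<t_2<T. \tag{5}$$

*Proof.* We may assume that the integral is finite. First let $t_1>0$. By (3) and (R1),
$$w_k'\le\beta_R(1+|L_\gamma(r,w)|)\in L^1.$$
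By (3) and (R2), $\limsup_kw_k'\le L_\gamma(r,w)$ a.e. Fatou's lemma gives (5). The case $t_1=0$ follows because $\limsup_{r\downarrow0}w(r)\le w(0)$. ∎

**Proof of Theorem 2(i).** Let $u$ be continuous and fix $T'<T$. Consider the frozen Hamiltonian
$$H^u(t,x,p)=H(t,x,u(x,t),p),$$
extended to be constant in $t$ after $T'$. It satisfies the standing assumptions. It does not depend on the unknown, so its value function is the right side of (F) for $t\le T'$. Therefore, if $u$ satisfies (F), it is a solution by Theorem 1.

Conversely, let $u$ be a solution. Lemma 6, applied to $H^u$, gives a curve ending at $x$ with
$$u(x,t)\ge\varphi(\gamma(0))+\int_0^tL_\gamma(r,u(\gamma(r),r))\,dr.$$
The opposite inequality holds for every curve, by (5).

If $u$ is locally Lipschitz for $t>0$, then (5) follows directly from the chain rule. Indeed, every limit $(p,e)$ of gradients of $u$ satisfies $e+H\le0$. ∎

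For a minimizer in (F), equality must hold in (5) on every subinterval. So $w$ is AC along it, and $w'=L_\gamma(r,w)$.

**Proof of Theorem 2(iii).** Let $u$ be a subsolution and $U$ a supersolution, with $u(\cdot,0)\le U(\cdot,0)$. At a point where $U(x_0,t_0)<\infty$, take the pair $(\gamma,z)$ of Lemma 6. Put
$$w(r)=u(\gamma(r),r),\qquad d=(w-z)^+,\qquad\mu=1+|L_\gamma(r,z)|\in L^1.$$
Choose $R$ as in Lemma 7, with $|z|\le R$ as well.

Let $0<t_1<t\le t_0$. Since $w_k-z\in\mathcal U$,
$$(w_k-z)^+(t)-(w_k-z)^+(t_1)\le\int_{t_1}^t1_{\{w_k>z\}}\big(w_k'-L_\gamma(r,z)\big)\,dr.$$
Where $w_k>z$ we have $b_k>z$. So (3) and (R1) bound the integrand above by $(\beta_R+1)\mu$.

Where $w<z$, the integrand eventually vanishes. Where $w\ge z$, conditions (R2) and (O) bound its upper limit by $\mu\,\omega_R(w-z)$. Fatou's lemma yields
$$d(t)\le d(t_1)+\int_{t_1}^t\mu\,\omega_R(d).$$
Moreover,
$$\limsup_{r\downarrow0}w(r)\le w(0)\le z(0)\le z(0+),$$
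so $d(t_1)\to0$ as $t_1\downarrow0$. Osgood's lemma gives $d\equiv0$. Hence $u(x_0,t_0)\le U(x_0,t_0)$.

Applying this to $V^*$ and $V$ shows that $V$ is continuous. Comparison shows that it is the unique solution. The assertion about (F) follows from (i). ∎

## 4. Continuity and Lipschitz regularity

Let $H$ be coercive, let $\varphi\in C(M)$, and fix a finite $T$. By Lemma 5, there is $R\ge T+2$ such that all optimal pairs with terminal time at most $T+1$ satisfy $|z|\le R-3$.

For such a pair, put $\mu=1+|L_\gamma(r,z)|$. We have $\int L_\gamma(r,z)\le2R$ and $L\ge|v|-c_1$. So $\int\mu$ and $\int|\dot\gamma|$ are bounded uniformly over all these pairs.

Convexity and coercivity give $\delta>0$ and $K\ge1$ such that $H\ge\delta|p|-K$ for $t,|u|\le R$. Hence $L\le K$ for $|v|\le\delta$. Appending a geodesic to an optimal pair gives
$$V(x',t+h)\le V(x,t)+Kh\quad\text{if }\operatorname{dist}(x,x')\le\delta h,\ \ 0<h\le1/K,\ \ t\le T+1. \tag{6}$$

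It remains to estimate the cost of arriving *earlier*. Let $E\subset[0,t]$ have measure $2h$, and define
$$\theta(r)=r-\tfrac12|E\cap[0,r]|.$$
This is a bi-Lipschitz map from $[0,t]$ onto $[0,t-h]$, and $r-h\le\theta(r)\le r$. The pair $(\gamma\circ\theta^{-1},y\circ\theta^{-1})$ is admissible if $-y\in\mathcal U$ and, almost everywhere,
$$y'\ge L(\theta,\gamma,y,\dot\gamma)\ \text{ off }E,\qquad y'\ge\tfrac12L(\theta,\gamma,y,2\dot\gamma)\ \text{ on }E. \tag{7}$$
When $H$ is superlinear and $Q>0$, let $K_Q$ be a bound for $|L|$ on $\{t,|u|\le R,\ |v|\le2Q\}$.

**Proof of Theorem 2(ii).** By Theorem 1, it suffices to prove upper semicontinuity at $(x,t)$ with $0<t\le T$. Let $(\gamma,z)$ be optimal, and let $0<\varepsilon<1$. Choose $a\in(0,t)$ such that
$$c_0(t-a)\le\varepsilon,\qquad\beta_R\int_a^t\mu\le\varepsilon.$$
Then $z\le z(t)+\varepsilon$ on $[a,t]$.

Choose $Q$ so that $\{|\dot\gamma|\le Q\}\cap(a,t)$ has positive measure. For every sufficiently small $h>0$, this set contains a subset $E$ of measure $2h$, and $2hK_Q\le\varepsilon$. Put $y=z$ on $[0,a]$, and
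$$y(r)=z(t)+\varepsilon+\int_a^r(\beta_R\mu+K_Q1_E)\qquad(a<r\le t).$$
Then $z\le y\le R$, and the jump of $y$ at $a$ is upward. Condition (7) holds on $[0,a]$, where $\theta(r)=r$. It holds on $(a,t)\setminus E$ by (R1), and on $E$ by the choice of $K_Q$. Therefore
$$V(x,t-h)\le V(x,t)+3\varepsilon.$$
By (6), $V(x',t')\le V(x,t-h)+2Kh$ for all $(x',t')$ close enough to $(x,t)$. Thus $V^*(x,t)\le V(x,t)+3\varepsilon+2Kh$. Let $h\to0$ and then $\varepsilon\to0$. The remaining assertions follow from Theorem 1 and part (i). ∎

**Proof of Theorem 2(iv).** We prove that
$$V(x,t-h)\le V(x,t)+Ch\qquad(\tau\le t\le T+1,\ \ 0<h\le\min(t,h_0)), \tag{8}$$
with $C$ and $h_0>0$ independent of $(x,t)$. Here $\tau=0$ in the first case, and $\tau>0$ is arbitrary in the second. Let $(\gamma,z)$ be optimal for $(x,t)$.

*Lipschitz data.* Let $A$ be a Lipschitz constant of $\varphi$ for the distance of $\mathbb R^N$. By (2),
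$$\varphi(\gamma(h))\le z(0)+A|\gamma(h)-\gamma(0)|\le z(h)+c_Ah.$$
On $[h,t]$, solve
$$\eta'=\lambda_R(\eta+h)\mu,\qquad\eta(h)=c_Ah.$$
Then $0\le\eta\le Ch\le1$ for small $h$. By (RL), the pair $r\mapsto(\gamma,z+\eta)(r+h)$ is a competitor for $V(x,t-h)$. This proves (8).

*Superlinear $H$.* The bound on $\int|\dot\gamma|$ gives a uniform $Q$ such that $\{|\dot\gamma|\le Q\}$ has measure at least $\tau/2$. For $h\le\tau/4$, choose a subset $E$ of measure $2h$, and solve
$$\eta'=\lambda_R(\eta+h)\mu+(K_Q+c_0)1_E,\qquad\eta(0)=0.$$
Again $0\le\eta\le Ch\le1$ for small $h$. The function $y=z+\eta$ satisfies (7) off $E$ by (RL), and on $E$ because $z'\ge-c_0$. This proves (8).

Estimates (6) and (8) give Lipschitz continuity in time on $[\tau,T]$. For nearby $x,x'$ and $h=\operatorname{dist}(x,x')/\delta$, they also give
$$V(x',t)\le V(x',t+h)+Ch\le V(x,t)+(K+C)h.$$
This is Lipschitz continuity in space. ∎

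## 5. Semicontinuous data

An lsc function $u:M\times[0,\infty)\to(-\infty,\infty]$ is a *BJ subsolution* if $\psi_t+H(t,x,u,D\psi)\le0$ whenever $\psi$ touches $u$ from **below** at a positive time. As in [IWWY], a *Barron–Jensen solution* of (CP) is a BJ subsolution that is also a supersolution and satisfies
$$u(x,0)=\liminf_{h\downarrow0}u(x,h)=\varphi(x)\qquad\text{for every }x.$$

**Proof of Theorem 2(v).**

*Step 1: $V$ is a Barron–Jensen solution.* If $\varphi(x)<\infty$, constant curves give $V(x,h)\le\varphi(x)+O(h)$. Together with lower semicontinuity, this gives the initial condition.

Let $\psi$ touch $V$ from below at $(x_0,t_0)$, and put $z_0=V(x_0,t_0)$. Work in a chart, and write $H(p)$ and $L(v)$ for the values at $(t_0,x_0,z_0)$. Let $L(v)<\infty$ and $0<\vartheta<1$. The convex function
$$H(p)-\vartheta p\cdot v\ge(1-\vartheta)H(p)-\vartheta L(v)$$
is coercive. On some sphere it therefore exceeds its value at $0$, and this persists for nearby parameters. So, near $(t_0,x_0,z_0,\vartheta v)$, the supremum defining $L$ can be taken over a fixed ball. In particular $L$ is continuous there.

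For any $\ell>L(\vartheta v)$, the pair $t_0+h\mapsto(x_0+h\vartheta v,\ z_0+h\ell)$ is thus admissible for small $h$. Hence $V(x_0+h\vartheta v,t_0+h)\le z_0+h\ell$. It follows that
$$\psi_t+\vartheta D\psi\cdot v\le L(\vartheta v)\le\vartheta L(v)+(1-\vartheta)L(0).$$
Let $\vartheta\uparrow1$ and take the supremum over $v$. This gives $\psi_t+H(D\psi)\le0$.

*Step 2: inequality (5) holds for every locally bounded BJ subsolution $u$ with $u(x,0)=\liminf_{h\downarrow0}u(x,h)$.*

For any $T'>0$, the function $-u(x,T'-t)$ is an ordinary subsolution on $M\times[0,T')$ for the Hamiltonian $H((T'-t)^+,x,-u,-p)$. This Hamiltonian is coercive, and it satisfies (R) by the two-sided hypothesis. Proposition 8, applied to reversed curves, gives (5) for $t_1>0$.

Now let $t_1=0$, and assume that $\mu=1+|L_\gamma(r,w)|$ is integrable. Apply the case just proved to the curve delayed by $h$, and use two-sided (R1):
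$$u(\gamma(r),r+h)\le u(\gamma(0),h)+\beta_R\int_0^r\mu.$$
Taking lower limits as $h\downarrow0$ gives $w(r)\le w(0)+\beta_R\int_0^r\mu$. So $\limsup_{r\downarrow0}w(r)\le w(0)$, and (5) extends to $t_1=0$.

*Step 3: uniqueness.* Let $u$ be a Barron–Jensen solution. Theorem 1 gives $u\ge V$.

Let $y_n'=-\kappa(1+|y_n|)$ with $y_n(0)=n$. This is a classical subsolution, so Step 2 applies to $u_n=\min(u,y_n)$. Let $(\gamma,z)$ be a competitor for $V$, and put
$$w(r)=u_n(\gamma(r),r),\qquad\mu=1+|L_\gamma(r,z)|.$$
By two-sided (R1), $L_\gamma(r,w)$ is integrable. By (5), $w\in\mathcal U$ and $w'\le L_\gamma(r,w)$. Hence $d=(w-z)^+$ satisfies $d(t)\le\int_0^t\mu\,\omega_R(d)$, and so vanishes. Thus $u_n\le V$. Letting $n\to\infty$ gives $u\le V$.

*Step 4: the formula.* Apply Step 2 to $\min(V,y_n)$ with $n$ large. This gives (5) along every curve on which $V$ is bounded.

Let $(\gamma,z)$ be optimal for $(x,t)$, and put $w(r)=V(\gamma(r),r)$ and $\mu=1+|L_\gamma(r,z)|$. Then $w\le z$, so $w$ is bounded, and $w(t)=z(t)$. By (5), admissibility and two-sided (O), the function $d=z-w$ satisfies
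$$d(s)\le\int_s^t\big(L_\gamma(r,w)-L_\gamma(r,z)\big)dr\le\int_s^t\mu\,\omega_R(d).$$
Osgood's lemma, applied backwards in time, gives $z=w$. Hence $\gamma$ attains the minimum in (F). ∎

In [IWWY], the curves in (F) are specified by an integrability condition. Under (LIP), their class and ours contain the same curves of finite cost. Indeed, $V$ is bounded above along such a curve by the solution of $z'=L_\gamma(r,z)$ with $z(0)=\varphi(\gamma(0))$.

## 6. Proof of Theorem 3

### (a) The Osgood and Lipschitz thresholds

Let $M=\mathbb R/2\pi\mathbb Z$ and $H=|p|-\omega(u^+)$. Then $L=\omega(u^+)$ for $|v|\le1$, and $L=\infty$ otherwise. A concave modulus is subadditive and grows at most linearly. So (G), (R) and the inequality in (O) hold.

Suppose $u$ is a solution with $\varphi=\sin$. It satisfies (F), by Theorem 2(i). Fix $0<t<\min(T,1/2)$ and let $|r|<1/2$.

If $r<0$, then $w(s)=u(r+s,s)$ satisfies $w(s)\le\sin r+\int_0^s\omega(w^+)$. So $w$ cannot reach $0$. Letting $r\uparrow0$ gives $u(t,t)\le0$.

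If $r>0$, a minimizer for $(t+r,t)$ starts in $[r,r+2t]$. Along it, $w(0)\ge\sin r$ and $w'=\omega(w^+)$. Hence $u(t+r,t)>\sin r$ and
$$\int_{\sin r}^{u(t+r,t)}\frac{dy}{\omega(y)}\ge t. \tag{9}$$

By continuity, $u(t+r,t)\to u(t,t)=0$ as $r\downarrow0$. If $\omega$ is not Osgood, this contradicts (9).

If $\omega(y)/y$ is unbounded, then by concavity it tends to infinity as $y\downarrow0$. A bound $u(t+r,t)\le Cr$ would then make the integral in (9) tend to $0$. So $u$ is not locally Lipschitz.

Finally, let $\omega$ be non-Osgood, $H=p^2-\omega(u^+)$ and $\varphi=0$. Both $0$ and the function $y(t)$ defined by $\int_0^{y(t)}dr/\omega(r)=t$ are solutions.

### (b) Failure of the formula

The shape of the next two Hamiltonians resembles that of Misztela's nonuniqueness example [M2], which does not depend on $u$. We use the fact that $\min_{\operatorname{dist}(y,x)\le t}\varphi(y)$ solves $u_t+|u_x|=0$ for every continuous $\varphi$.

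**(R2) holds, but (F) fails.** Let $M=\mathbb R/8\mathbb Z$. Choose a compact nowhere dense set $\mathcal K\subset[0,1]$, containing $0$ and $1$, whose gaps have lengths $l_n$ with $\sum\sqrt{l_n}<1/4$. Such a set is obtained by removing sufficiently short intervals around the rationals in $(0,1)$. Put
$$\nu(u)=\max\{1,\operatorname{dist}(u,\mathcal K)^{-1/2}\}\in[1,\infty],\qquad H(u,p)=|p|+(|p|-\nu(u))^+.$$
This Hamiltonian is locally Lipschitz, convex and coercive. Its Lagrangian is
$$L(u,v)=\begin{cases}0,&|v|\le1,\\ \nu(u)(|v|-1),&1<|v|\le2,\\ \infty,&|v|>2.\end{cases}$$
So (R2) holds.

The map $g(z)=|[0,z]\setminus\mathcal K|$ is a homeomorphism of $[0,\infty)$. Let $f=g^{-1}$ and
$$u(x,t)=f\big((\operatorname{dist}(x,0)-t)^+\big).$$
This function solves $u_t+|u_x|=0$. Where $u\in\mathcal K$, we have $H=|p|$ for all $p$. Where $u\notin\mathcal K$, the function $u$ is locally 1-Lipschitz in $x$, so $H=|p|$ on every test gradient. Thus $u$ solves (CP) for $H$, with $\varphi=u(\cdot,0)$.

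Take $t=g(1)$ and $\gamma(s)=2s$. Then $u(\gamma(t),t)=1$. But the cost of $\gamma$ in (F) is
$$\int_0^t\nu(f(s))\,ds=\int_{[0,1]\setminus\mathcal K}\nu(z)\,dz=2\sqrt2\sum_n\sqrt{l_n}<1.$$

**(R1) holds, but (F) fails.** Let $M=\mathbb R/20\mathbb Z$. Let $\rho(x,u)$ be the distance in $M\times\mathbb R$ to the segment $\{(s,s):0\le s\le1\}$, and put
$$H(x,u,p)=|p|-\min\{1,\rho(x,u)(1+|p|)\}.$$
This equals $\max\{|p|-1,(1-\rho)|p|-\rho\}$ if $\rho\le1$, and $|p|-1$ otherwise. So $H$ is convex, and it is locally Lipschitz. Since $|p|-1\le H\le|p|$, it is coercive and satisfies (R1).

Choose a continuous $\varphi$ with $\varphi(y)=6y^{1/3}$ for $|y|\le4$. Put
$$u(x,t)=t+\min_{\operatorname{dist}(y,x)\le t}\varphi(y),\qquad0\le t<1.$$
This solves $u_t+|u_x|-1=0$. We check that $H=|p|-1$ on every test gradient.

* If $\operatorname{dist}(x,0)\ge3$, then $\rho\ge1$.
* If $|x|<3$, put $y=x-t$, so that $u=t+6y^{1/3}$. At $y=0$ there is no test function from either side. At $y\ne0$ we have $u_x=2|y|^{-2/3}$ and $\rho\ge|u-x|/\sqrt2\ge2|y|^{1/3}$. Hence $\rho|u_x|\ge4|y|^{-1/3}>1$.

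Thus $u$ solves (CP) for $H$. Along $\gamma(s)=s$ we have $u(\gamma(s),s)=s$, so $\rho=0$ and $L=0$. The cost of $\gamma$ in (F) is $0$, whereas $u(t,t)=t>0$.

### (c) A discontinuity forms in finite time

Fix $q>2$, and choose an integer $n\ge3$ such that
$$\sigma:=q-2-\frac{2q}{n}>0.$$
On $M=\mathbb R/4\mathbb Z$, choose a smooth $\xi$ with $\xi=x^2/4$ for $|x|\le1$ and $1/4\le\xi\le1$ elsewhere. With $z_-=\max(-z,0)$, put
$$S(x,z)=\frac{\xi(x)}{1-z}-z_-^n\qquad(z<1).$$

*The solution.* For $x\ne0$ we have $S_z>0$, and $S(x,\cdot)$ maps $(-\infty,1)$ onto $\mathbb R$. For $0\le t<1$, define $u$ by
$$S(x,u(x,t))=1-t\quad(x\ne0),\qquad u(0,t)=1.$$
Where $\xi\le1-t$, we have $u=1-\xi/(1-t)$. So $u\in C^2(M\times[0,1))$, and $\varphi=u(\cdot,0)=1-\xi$ is smooth. Also $u\le1-\xi$ and $u_-^n\le\xi$.

For fixed $x\ne0$, we have $u(x,t)<0$ as soon as $1-t<\xi(x)$. Since $u(0,t)=1$, the function $u$ has no continuous extension to $t=1$.

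*The Hamiltonian.* For $x\ne0$ we have $u_t=-1/S_z$ and $u_x=-S_x/S_z$. Hence
$$-u_t-u_x^2=J(x,u),\qquad J:=\frac{S_z-S_x^2}{S_z^2}.$$
For $0<|x|\le1$ we have $S_z-S_x^2=nz_-^{n-1}$. Thus $J(x,u)=A_0(x,u)|u_x|^q$ there, with
$$A_0=nz_-^{n-1}S_z^{q-2}|S_x|^{-q}.$$

On the region $0<|x|\le1$, $-|x|^{2/n}\le z\le0$, direct differentiation gives
$$|S_x|\ge|x|/4,\qquad |S_{xz}|\le|S_x|,$$
$$nz_-^{n-1}\le S_z\le C|x|^{2-2/n},\qquad z_-^{n-2}+|S_{zz}|\le C|x|^{2-4/n}.$$
Consequently,
$$|\partial_zA_0|\le CS_z^{q-2}|S_x|^{-q}\big(z_-^{n-2}+|S_{zz}|\big)\le C|x|^\sigma.$$
Since $A_0(x,0)=0$, we also have $0\le A_0\le C|x|^\sigma$ on this region.

Let $\chi:M\to[0,1]$ be continuous, equal to $1$ for $|x|\le1/2$ and to $0$ for $|x|\ge1$. Let $\pi_x$ and $\pi$ be the projections of $\mathbb R$ onto $[-|x|^{2/n},0]$ and $[-1,15/16]$. Define
$$A(x,z)=\chi(x)A_0(x,\pi_xz),\qquad W(x,z)=(1-\chi(x))J(x,\pi z),$$
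with $A(0,z)=W(0,z)=0$. Both functions are bounded, continuous and uniformly Lipschitz in $z$, and $A\ge0$. Hence
$$H(x,z,p)=p^2+A(x,z)|p|^q+W(x,z)$$
satisfies the standing assumptions and the bounds in (c).

On the graph of $u$, the projections do not change the values of $A$ and $W$. This follows from $u_-^n\le\xi$, from $u\le1-\xi$, and from $A_0=0$ for $z\ge0$. At $x=0$ we have $u_t=u_x=0$. Therefore $u$ is a classical solution for $t<1$.

*There is no other solution before time $1$.* Let $\tilde u$ be a solution with the same datum. Fix $T'<1$, and let $\Lambda$ exceed the Lipschitz constant of $H$ in $z$ for $|p|\le\max_{M\times[0,T']}|u_x|$.

Suppose $\tilde u>u$ somewhere in $M\times[0,T')$. For small $\varepsilon>0$, the function
$$e^{-\Lambda t}(\tilde u-u)-\frac{\varepsilon}{T'-t}$$
has a positive maximum at a time in $(0,T')$. At that point, the subsolution inequality gives
$$0>u_t+\Lambda(\tilde u-u)+H(x,\tilde u,u_x)\ge u_t+H(x,u,u_x)=0,$$
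a contradiction. The symmetric argument gives $\tilde u\ge u$.

So every solution equals $u$ for $t<1$, and none is continuous at $t=1$. By Theorem 2(i), no continuous function satisfies (F) on $M\times[0,T)$ for $T>1$ either. ∎
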